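\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\bar{\mathcal D}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

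\title[Metastability and singular value gaps]
{Metastable states,\\ singular value gaps and soft partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite irreducible Markov chain, reversible or not, has $m$
metastable states, in an $\ell^2$ version of the Lebowitz--Penrose sense, if and
only if the $m$-th smallest singular value of its generator is small compared
with the next one. The best possible error is the square root of their ratio, up
to constants that depend neither on the chain nor on $m$. From this gap alone we
construct the states and prove local thermalization, exponential transition laws
and a Markovian reduction valid uniformly in time. Mean transition times and all
small singular values are given sharply by soft capacities. This extends results
of Bianchi and Gaudilli\`ere on two prescribed sets and reversible dynamics, and
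replaces their hypothesis by a necessary and sufficient one. A higher-order
Cheeger inequality with no dependence on $m$ follows.
\end{abstract}

\maketitle

\section{Metastability and gaps in the spectrum}

\subsection{The phenomenon and the question}

For Lebowitz and Penrose~\cite{LP}, a state is metastable when
\begin{itemize}
\item[(a)] it consists of a single phase,
\item[(b)] its lifetime is long,
\item[(c)] it is rarely seen again once it has been left.
\end{itemize}
Bianchi and Gaudilli\`ere~\cite{BG} turned this into a theorem. They take a
reversible Markov chain on a finite set $\cX$ and a subset $\cR$, and they assume
that relaxation inside $\cR$ and inside $\cX\setminus\cR$ is much faster than
escape from these sets. They deduce local thermalization and an asymptotically
exponential transition time. They also express the mean of this time, and the
relaxation time, through a soft capacity.

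This theorem concerns two states, it needs reversibility, the set $\cR$ has to be
known in advance, and the hypothesis is only sufficient. Our aim is to remove
these four restrictions together. We ask which chains have $m$ metastable states,
and how accurate such a description can be, with $m$ arbitrary and possibly
diverging. The results are stated in Section~\ref{sec:results}, and
Section~\ref{sec:examples} contains two examples.

\subsection{Earlier work}

The closest work is that of Bianchi, Gaudilli\`ere and Milanesi~\cite{BGM}. They
cover $\cX$ by two overlapping sets, remove a logarithmic factor from the mean
transition time estimate of~\cite{BG}, and give a Poincar\'e inequality for
several sets. Their chains are reversible and their sets are given. Sharp
relations between capacities and small eigenvalues of reversible chains go back
to~\cite{BEGK}; see also~\cite{SS}. Exponential approximations in terms of
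relaxation times go back to~\cite{AB}, and~\cite{FMNS} treats non-reversible
chains under pathwise recurrence hypotheses. For a given finite family of wells,
Landim, Marcondes and Seo~\cite{LMS} characterize convergence to a reduced chain,
in the sense of~\cite{BL}, by a resolvent condition.

The converse problem is to find the states from the spectrum. It was studied by
Davies~\cite{Da} for symmetric semigroups, with errors that depend on $m$, and by
Gaveau and Schulman~\cite{GS}. It is also the subject of the higher-order Cheeger
inequalities~\cite{LOT,KLLOT}. The sharp form of these, due to Li~\cite{Li},
gives $m$ disjoint sets of conductance $O(\sqrt{\lambda_m\log m})$, where
$\lambda_m$ is the $m$-th eigenvalue. Applied to a resolvent, it gives $m$ almost
invariant sets when $\lambda_m\log m\ll\lambda_{m+1}$. We need only
$\lambda_m\ll\lambda_{m+1}$. A structure theorem free of the dimension was proved
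by Kitaev~\cite{Ki} for almost idempotent channels. For Markov kernels its
hypothesis is a supremum norm bound, which a gap in $\ell^2$ does not provide.

\subsection{Guiding ideas}

As in~\cite{BG}, we observe the process at the rings of an exponential clock, so
that the basic operator is the resolvent. Following Chatterjee~\cite{Ch}, we
replace the eigenvalues of the generator by its singular values.

The states are built one at a time. Adding a state damages the others, and a
smoothing step then repairs all of them at once, so that errors never accumulate.
This alternation is borrowed from~\cite{Ki}. The repair of a set by smoothing and
thresholding appears in~\cite{Ku}, and the passage to a subset of least
conductance is close to arguments in~\cite{OT,Li}.

\subsection{Two objects}

The first object is a \emph{soft partition}, which assigns to each configuration
a random label. Such membership functions are familiar in numerical
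work~\cite{DW}. Here they cannot be avoided: with ordinary partitions, our
construction has no analogue that is uniform in $m$.

The second is the \emph{local relaxation rate} of a soft partition. It is defined
by a local Poincar\'e inequality with an additional second-order term, which is
needed for non-reversible chains. We show that this one number controls the whole
metastable description. We then show that, in the presence of a gap, it can be
made as large as the spectrum allows.

\section{Model and results}\label{sec:results}

\subsection{Soft partitions and the characterization of metastability}

Let $X$ be an irreducible continuous-time Markov chain on a finite set $\cX$,
with rates $w(x,y)$, invariant probability $\mu$ and generator $-A$. We write
$\la\cdot,\cdot\ra$ for the scalar product of $\ell^2(\mu)$ and $A^*$ for the
adjoint of $A$, so that $-A^*$ generates the time reversal. The Dirichlet form is
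\[
\cD(f)=\la f,Af\ra=\frac12\sum_{x,y}\mu(x)w(x,y)[f(x)-f(y)]^2 .
\]
The singular values of $A$ are
\[
s_k=\min_{\dim V=k}\ \max_{f\in V\setminus\{0\}}\frac{\|Af\|}{\|f\|},
\qquad 0=s_1<s_2\le s_3\le\dots
\]
We denote by $V_k$ the span of the first $k$ vectors of an orthonormal eigenbasis
of $A^*A$. For a reversible chain the $s_k$ are the eigenvalues of $A$. In
general $1/s_2$ is, up to universal factors, the relaxation time of time
averages~\cite{Ch,EL}. Throughout, $2\le m<|\cX|$ and
\[
\e_m=s_m/s_{m+1}.
\]
The letters $c$ and $C$, and the constants in $O(\cdot)$, are positive and
universal. In particular they do not depend on $m$.

\begin{definition}
A \emph{soft partition} is a family $\chi=(\chi_1,\dots,\chi_m)$ of non-negative,
non-zero functions on $\cX$ with sum $1$. It is \emph{hard} if the $\chi_i$ are
indicator functions. Its weights and its \emph{restricted ensembles} are
$\bar\mu(i)=\mu(\chi_i)$ and $\mu_i=\chi_i\mu/\bar\mu(i)$.
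\end{definition}

Define the contraction $J:\ell^2(\bar\mu)\to\ell^2(\mu)$ by $Ja=\sum_ia_i\chi_i$.
Its adjoint is $(J^*f)_i=\mu_i(f)$. For $\kappa>0$ let
\[
G=G_\kappa=\kappa(\kappa+A)^{-1}.
\]
This is the transition kernel of $X$ over an independent exponential time of rate
$\kappa$. Its entries are positive and it preserves $\mu$.

Run a Poisson clock of rate $\kappa$, and at each ring draw the label $j$ with
probability $\chi_j(X)$. The \emph{reduced chain} on $\{1,\dots,m\}$ has rates
\[
\bar w(i,j)=\kappa\,\mu_i(G\chi_j)\quad(j\ne i),
\qquad \bar w_i=\sum_{j\ne i}\bar w(i,j).
\]
Its invariant law is $\bar\mu$ and its generator is $-\bar A$, where
\[
\bar A=\kappa(I-\bar G),\qquad \bar G=J^*GJ .
\]

\begin{definition}
The \emph{defect} of the pair $(\chi,\kappa)$ is
\[
d(\chi,\kappa)=\max\Big(\|G_\kappa-JJ^*\|,\ \max_i\bar w_i/\kappa\Big).
\]
We write $d_m$ for its infimum over all $\kappa>0$ and all soft partitions with
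$m$ parts.
\end{definition}

The two terms express properties (a) and (b). The first is small when, for every
initial law $\nu$, the law of $X$ at the first ring is close to the mixture
$\sum_i\nu(\chi_i)\mu_i$. Here the distance is that of densities in
$\ell^2(\mu)$, relative to $\|\nu/\mu\|$. The second is small when, from each
$\mu_i$, the first label is very likely to be $i$. Property (c) is a question of
weights, and can be read from the reduced chain.

\begin{theorem}[Characterization of metastability]\label{th:main}
For every irreducible finite Markov chain and every $m$,
\[
\tfrac14\sqrt{\e_m}\ \le\ d_m\ \le\ C\sqrt{\e_m}.
\]
\end{theorem}
\begin{proof}See Section~\ref{p:main}.\end{proof}

The upper bound rests on the following quantity. Set $N=I-JJ^*$ and
\[
\cV(f)=\sum_i\bar\mu(i)\Var_{\mu_i}(f)=\|f\|^2-\|J^*f\|^2=\la f,Nf\ra .
\]

\begin{definition}
The \emph{local relaxation rate} $\Gamma=\Gamma(\chi)$ is the largest number such
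that, for all $f$,
\begin{equation}\label{eq:Gamma}
\cV(f)\le\frac{\cD(f)}{\Gamma}+\frac{\min(\|Af\|,\|A^*f\|)^2}{\Gamma^2}.
\end{equation}
\end{definition}

It is positive by irreducibility.

\begin{theorem}[Existence of metastable states]\label{th:exist}
Every soft partition with $m$ parts satisfies $\Gamma\le2s_{m+1}$. If
$\e_m\le2^{-56}$, there is a soft partition with $m$ parts such that
\[
\Gamma\ge2^{-33}s_{m+1},
\]
and there is a hard one such that $\Gamma\ge2^{-33}s_{m+1}/m$.
\end{theorem}
\begin{proof}See Lemma~\ref{lem:upper} and Section~\ref{sec:build}.\end{proof}

\begin{remarks}\leavevmode
\begin{itemize}
\item[i)] The numerical constants have not been optimized. The loss of a factor
of order $m$ for hard partitions is unavoidable (Section~\ref{ex:star}).
\item[ii)] In the setting of~\cite{BG}, let $\gamma_\cR$ be the spectral gap of
the process restricted to $\cR$, let $\phi^*_\cR$ be the quasi-stationary exit
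rate from $\cR$, and assume $\mu(\cR)\le1/2$. The hard partition
$(\cR,\cX\setminus\cR)$ has
$\Gamma\ge\min(\gamma_\cR,\gamma_{\cX\setminus\cR})$, and testing with functions
supported in $\cR$ gives $s_2\le2\phi^*_\cR$. The hypothesis of~\cite{BG}
therefore implies $s_2\ll\Gamma$, hence $\e_2\ll1$. So do the hypotheses
of~\cite{BGM} on a cover $(\cR,\cS)$, with the partition $(\cR\setminus\cS,\cS)$.
\end{itemize}
\end{remarks}

The next three theorems hold for any soft partition. They apply to the one just
constructed, and also to any partition suggested by a model.

\subsection{Soft capacities, soft measures and transition times}

The \emph{soft capacity} of the $i$-th state is $\Capa_\kappa(i)=\bar\mu(i)\bar
w_i$. Since $u=G\chi_i$ solves $Au=\kappa(\chi_i-u)$, we have
\begin{equation}\label{eq:cap}
\Capa_\kappa(i)=\cD(u)+\kappa\,\mu\big(\chi_i(1-u)^2\big)
+\kappa\,\mu\big((1-\chi_i)u^2\big).
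\end{equation}
This is an ordinary capacity in the network obtained by adding one node per label
and joining $x$ to the node $j$ with conductance $\kappa\mu(x)\chi_j(x)$. In the
reversible case $u$ minimizes the right-hand side of~\eqref{eq:cap}, and for
$\chi_i=\1_\cR$ we recover the capacity $C_\kappa^\kappa(\cR,\cX\setminus\cR)$
of~\cite{BG}. For the non-reversible variational principle see~\cite{GL}.

The \emph{transition time} $T_i$ is the first ring at which the label differs
from $i$, and $Y_i$ is the label then drawn. On the set $\{\chi_i>0\}$ the
sub-Markovian kernel $G(x,y)\chi_i(y)$ has positive entries. We write its Perron
eigenvalue as $\kappa/(\kappa+\phi_i^*)$, and we call its normalized left Perron
eigenvector the \emph{soft measure} $\mu_i^*$. For $\chi_i=\1_\cR$, this kernel
is the resolvent of the trace on $\cR$ of the process killed at rate $\kappa$
outside $\cR$. Hence $\mu_i^*$ and $\phi_i^*$ are then the soft measure
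$\mu^*_{\cR,\kappa}$ and the rate $\phi^*_{\cR,\kappa}$ of~\cite{BG}.

\begin{theorem}[Transition times]\label{th:time}
Let $\chi$ be a soft partition, let $i\le m$ and $0<\kappa<\Gamma$.
\begin{itemize}
\item[i)] The mean transition time satisfies
\[
\frac{\bar\mu(i)}{\Capa_\kappa(i)}\Big\{1-\frac\kappa\Gamma\Big\}
\le\E_{\mu_i}[T_i]\le
\frac{\bar\mu(i)}{\Capa_\kappa(i)}\Big\{1-\frac\kappa\Gamma\Big\}^{-1}.
\]
\item[ii)] If $\kappa/\Gamma\le1/20$ and $\bar w_i/\kappa\le1/20$, then
\[
\Big|\frac{\Capa_\kappa(i)}{\bar\mu(i)}\Big(\frac1{\phi_i^*}+\frac1\kappa\Big)-1\Big|
\le\frac{2\kappa}\Gamma,
\qquad
\Var_{\mu_i}\Big(\frac{\mu_i^*}{\mu_i}\Big)\le\frac{3\bar w_i}\Gamma .
\]
\item[iii)] For all $t\ge0$ and every set $\Lambda$ of labels different from $i$,
\[
\Big|\P_{\mu_i}(T_i>t,\ Y_i\in\Lambda)
-e^{-\bar w_it}\sum_{j\in\Lambda}\frac{\bar w(i,j)}{\bar w_i}\Big|
\le C\Big(\frac\kappa\Gamma+\frac{\bar w_i}\kappa\Big).
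\]
\end{itemize}
\end{theorem}
\begin{proof}See Section~\ref{sec:time}.\end{proof}

\begin{remark}
No error term involves the number of states, their weights or the smallest atom
of $\mu$. The lifetimes of different states may be of very different orders.
\end{remark}

\subsection{Small singular values and reduced dynamics}

Let $0=\bar s_1<\bar s_2\le\dots\le\bar s_m$ be the singular values of $\bar A$
in $\ell^2(\bar\mu)$.

\begin{theorem}[Relaxation times]\label{th:spec}
Let $\chi$ be a soft partition, $0<\kappa<\Gamma$ and $\eta=\kappa/\Gamma$. For
$2\le k\le m$,
\begin{equation}\label{eq:spec}
\frac{1-\eta}{s_k}-\frac2\Gamma\le\frac{1+\eta}{\bar s_k}
\qquad\text{and}\qquad
\frac{1-\eta}{\bar s_k}-\frac1\kappa\le\frac{1+\eta}{s_k}.
\end{equation}
If $X$ is reversible, then
\begin{equation}\label{eq:specrev}
\frac1{\bar s_k}\le\frac1{s_k}+\frac1\kappa
\le\frac1{\bar s_k}\Big\{1+\frac{\kappa+s_k}\Gamma\Big\}.
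\end{equation}
\end{theorem}
\begin{proof}See Section~\ref{p:spec}.\end{proof}

\begin{remarks}\leavevmode
\begin{itemize}
\item[i)] For $m=2$ one has $\bar s_2=\Capa_\kappa(1)/(\bar\mu(1)\bar\mu(2))$,
which is the formula for the spectral gap in~\cite{BG}. There the two sets may
have different clock rates. By monotonicity of soft capacities, any two rates in
the window $s_2\ll\kappa\ll\Gamma$ give the same asymptotics.
\item[ii)] With $\kappa$ of order $s_k$, \eqref{eq:specrev} determines $1/s_k$ up
to an additive error $O(1/\Gamma)$. The relative error is then $O(s_k/\Gamma)$,
where the bounds of~\cite{BG} give at best its square root.
\end{itemize}
\end{remarks}

\begin{theorem}[Thermalization and reduced dynamics]\label{th:dyn}
Let $\chi$ be a soft partition, $\kappa>0$ and
$\delta=\kappa/\Gamma+s_m/\kappa$. If $\delta\le1/5$, then
$\max_i\bar w_i\le\bar s_m\le2s_m$. For every value of $\delta$,
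\[
d(\chi,\kappa)\le C\delta
\qquad\text{and}\qquad
\sup_{t\ge0}\big\|J^*e^{-tA}-e^{-t\bar A}J^*\big\|\le C\delta .
\]
\end{theorem}
\begin{proof}See Section~\ref{p:dyn}.\end{proof}

The last bound says that a mixture of the $\mu_i$ remains close to such a mixture
for all times, with weights that follow the reduced chain.

\begin{corollary}[Cheeger inequality under a gap]\label{cor:cheeger}
Assume that $X$ is reversible and that $\sum_yw(x,y)\le1$ for all $x$. If
$\e_m\le c$, there are $m$ disjoint non-empty sets $S_1,\dots,S_m$ with
\[
\frac1{\mu(S_i)}\sum_{x\in S_i,\,y\notin S_i}\mu(x)w(x,y)
\le C\,\frac{s_m}{\sqrt{s_{m+1}}}\qquad\text{for all }i.
\]
\end{corollary}
\begin{proof}See Section~\ref{p:cheeger}.\end{proof}

\begin{remark}
In this regime the corollary removes the factor polynomial in $m$ from the
corresponding inequality of~\cite{KLLOT}. It is also smaller than the bound
$C\sqrt{s_m\log m}$ of~\cite{Li}, which needs no gap.
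\end{remark}

To summarize, assume only that $\e_m\ll1$. Take the soft partition of
Theorem~\ref{th:exist} and $\kappa=\sqrt{s_m\Gamma}$. Then, with errors
$O(\sqrt{\e_m})$ uniformly in $m$:
\begin{itemize}
\item[i)] the chain thermalizes at time scale $1/\kappa$ to a mixture of the
$\mu_i$, and each $\mu_i$ is close to the soft measure $\mu_i^*$;
\item[ii)] from $\mu_i$, the transition time is exponential with mean
$\bar\mu(i)/\Capa_\kappa(i)$, and independent of the next label;
\item[iii)] $s_k/\bar s_k$ is close to $1$ for $2\le k\le m$, and the reduced
chain describes the evolution at all times.
\end{itemize}
Conversely, $\e_m\ll1$ is necessary for a vanishing defect, and no choice of
states gives a defect of smaller order than $\sqrt{\e_m}$. We do not treat
worst-case starting configurations or total variation mixing times. The estimates
of~\cite{BG,BGM} on these questions use additional hypotheses on the smallest
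atom of $\mu$.

\section{Analysis of the resolvent}\label{sec:res}

From now on $\eta=\kappa/\Gamma$ and $\bD(a)=\la a,\bar Aa\ra$. Exchanging $A$
and $A^*$ leaves $\cD$, $\bD$ and $\Gamma$ unchanged, so every statement of this
section also holds for the adjoints. Since $0\le N\le I$,
\begin{equation}\label{eq:CS}
|\la f,Ng\ra|\le\sqrt{\cV(f)\cV(g)},\qquad \|Nf\|^2\le\cV(f).
\end{equation}

For $u=Gf$ we have $f=u+Au/\kappa$, and therefore
\begin{equation}\label{eq:energy}
\la f,(I-G)f\ra=\frac{\cD(u)}\kappa+\frac{\|Au\|^2}{\kappa^2},
\qquad
\la f,Gf\ra=\|u\|^2+\frac{\cD(u)}\kappa\ge0 .
\end{equation}
It follows that
\begin{equation}\label{eq:firm}
\|(I-G)f\|^2\le\la f,(I-G)f\ra\le\|f\|^2 .
\end{equation}
Since $\|Ja\|\le\|a\|$, we also have
\begin{equation}\label{eq:Dbar}
\la Ja,(I-G)Ja\ra\le\bD(a)/\kappa .
\end{equation}

\begin{lemma}\label{lem:key}
If $\kappa\le\Gamma$, then for all $f$ and $a$,
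\[
\cV(Gf)\le\eta\,\la f,(I-G)f\ra,\qquad \cV(GJa)\le\bD(a)/\Gamma .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:energy}, the first right-hand side is
$\cD(u)/\Gamma+\|Au\|^2/(\kappa\Gamma)$. This is at least $\cV(u)$ by
\eqref{eq:Gamma}. The second bound follows from the first and \eqref{eq:Dbar}.
\end{proof}

\begin{lemma}\label{lem:upper}
Every soft partition with $m$ parts satisfies $\Gamma\le2s_{m+1}$.
\end{lemma}
\begin{proof}
There is a unit vector $f\in V_{m+1}$ with $J^*f=0$. For this vector
\eqref{eq:Gamma} gives $1\le s_{m+1}/\Gamma+s_{m+1}^2/\Gamma^2$.
\end{proof}

Finally, substituting $JJ^*=I-N$ and $\kappa(I-G)=GA=AG$ in the definition of
$\bar A$ gives
\begin{align}
\bar AJ^*&=J^*GA+\kappa J^*GN,\label{eq:I1}\\
J\bar A&=AGJ+\kappa NGJ.\label{eq:I2}
\end{align}

\section{Soft measures and the exponential law}\label{sec:time}

Fix $i$ and set $p=\bar w_i/\kappa$. In this section $\la\cdot,\cdot\ra_i$,
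$\|\cdot\|_i$, $\Var$ and $\Cov$ refer to $\mu_i$. Let $Mf=G(\chi_if)$. The
adjoint of $M$ in $\ell^2(\mu_i)$ is $M^*f=G^*(\chi_if)$, and
$\mu_i(M1)=\mu_i(M^*1)=1-p$. We apply Lemma~\ref{lem:key} to $\chi_if$, keep only
the $i$-th term of $\cV$, and use $\chi_i^2\le\chi_i$. This gives
\begin{equation}\label{eq:M}
\max\big(\Var(Mf),\Var(M^*f)\big)\le\eta\,\la f,(I-M)f\ra_i\le\eta\|f\|_i^2,
\end{equation}
where the last step uses $\la f,Mf\ra_i\ge0$. In particular
\begin{equation}\label{eq:M1}
\Var(M1),\ \Var(M^*1)\le\eta p,
\qquad
\|1-M1\|_i^2,\ \|1-M^*1\|_i^2\le p^2+\eta p .
\end{equation}

\subsection{Proof of Theorem~\ref{th:time} i)}

Let $u(x)=\kappa\E_x[T_i]$. The Markov property at the first ring gives
$u=1+Mu$. By \eqref{eq:M}, $\Var(u)\le\eta\,\mu_i(u)$. Moreover
\[
\mu_i(u)=1+\la M^*1,u\ra_i=1+(1-p)\mu_i(u)+\Cov(M^*1,u).
\]
Hence $z=p\,\mu_i(u)=\bar w_i\E_{\mu_i}[T_i]$ satisfies
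$|z-1|\le\eta\sqrt z\le\eta\max(1,z)$. That is, $1-\eta\le z\le(1-\eta)^{-1}$.
\qed

\subsection{Proof of Theorem~\ref{th:time} ii)}

Let $h=\mu_i^*/\mu_i$ and $1-\psi=\kappa/(\kappa+\phi_i^*)$. Then
$M^*h=(1-\psi)h$, $\mu_i(h)=1$ and $1/\phi_i^*+1/\kappa=1/(\kappa\psi)$.

We first bound $\psi$ roughly. Let $E$ be the orthogonal projection of
$\ell^2(\mu_i)$ onto the constants. We have $M-E=(I-E)M+E(M-I)$, and the two
terms have orthogonal ranges. By \eqref{eq:M} and \eqref{eq:M1},
\[
\|M-E\|^2\le\eta+p^2+\eta p<1/16 .
\]
So for $t\in[0,1]$ no eigenvalue of $E+t(M-E)$ lies on the circle
$|\zeta-1|=1/4$. By continuity $M$ has an eigenvalue inside this circle, and
therefore $\psi\le1/4$.

Now \eqref{eq:M} gives $(1-\psi)^2\Var(h)\le\eta\psi(1+\Var(h))$, whence
$\Var(h)\le2\eta\psi$. Also
\[
1-\psi=\la h,M1\ra_i=1-p+\Cov(h,M1).
\]
Thus $z=p/\psi$ satisfies $|z-1|\le\eta\sqrt{2z}$. As $\eta\le1/20$, this implies
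$|z-1|\le2\eta$, which is the first claim. The second follows, since
$\Var(h)\le2\eta\psi\le3\eta p$.
\qed

\subsection{Proof of Theorem~\ref{th:time} iii)}

We may assume $\eta,p\le1/20$, since otherwise the claim is trivial. Write
$\phi=\phi_i^*$ and $H=A+\kappa(1-\chi_i)$, so that
$e^{-tH}g(x)=\E_x[g(X(t));T_i>t]$. Extend $h$ to a positive function on $\cX$ by
$h=G^*(\chi_ih)/(1-\psi)$. Then $(\kappa+A^*)h=(\kappa+\phi)\chi_ih$, that is,
\[
H^*h=\phi\,\chi_ih .
\]
Pairing with the constant $1$ gives $\kappa\la1-\chi_i,h\ra=\phi\,\bar\mu(i)$.
Let $g(x)=\P_x(Y_i\in\Lambda)$ and
\[
F(t)=\frac{\la\chi_ih,e^{-tH}g\ra}{\bar\mu(i)}=\P_{\mu_i^*}(T_i>t,\,Y_i\in\Lambda),
\qquad
r(t)=\frac{\la(1-\chi_i)h,e^{-tH}g\ra}{\bar\mu(i)} .
\]
Then $0\le r\le\phi/\kappa$ and $(F+r)'=-\phi F=-\phi(F+r)+\phi r$. Hence
\[
F(t)-e^{-\phi t}F(0)=e^{-\phi t}r(0)+\int_0^t\phi e^{-\phi(t-s)}r(s)\,ds-r(t),
\]
and the right-hand side is at most $\phi/\kappa$ in absolute value.

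It remains to compute $F(0)$. Let $g_0=\sum_{j\in\Lambda}G\chi_j$. From
$g=g_0+Mg$ we get $F(0)=\mu_i^*(g_0)/\psi$. Since $0\le g_0\le1-M1$, part ii) and
\eqref{eq:M1} give
\[
|\mu_i^*(g_0)-\mu_i(g_0)|\le\sqrt{3\eta p}\,\sqrt{p^2+\eta p}\le2p(\eta+p).
\]
As $\kappa\mu_i(g_0)=\sum_{j\in\Lambda}\bar w(i,j)$ and $\psi=p(1+O(\eta))$, we
obtain
\[
F(0)=\sum_{j\in\Lambda}\frac{\bar w(i,j)}{\bar w_i}+O(\eta+p).
\]
By part ii), $\phi=\bar w_i(1+O(\eta+p))$. So $\phi/\kappa=O(p)$ and
$\sup_t|e^{-\phi t}-e^{-\bar w_it}|=O(\eta+p)$. Finally the total variation
distance between $\mu_i^*$ and $\mu_i$ is at most $\sqrt{3\eta p}/2\le\eta+p$.
\qed

\section{Working with the reduced chain}

\subsection{Proof of Theorem~\ref{th:spec}}\label{p:spec}

We transport test spaces from one chain to the other, with a corrector that
absorbs the term containing $N$ in \eqref{eq:I1} or \eqref{eq:I2}.

\emph{First inequality.} Let $s=s_k$. We may assume $\eta+2s/\Gamma<1$. For
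$f\in V_k$, \eqref{eq:Gamma} gives $\cV(f)\le2(s/\Gamma)\|f\|^2$, so that
$\|J^*f\|\ge(1-2s/\Gamma)\|f\|$. Put $r=\kappa(s+\bar A)^{-1}J^*GNf$. By
\eqref{eq:CS} and Lemma~\ref{lem:key},
\[
s\|r\|^2+\bD(r)=\kappa\la G^*Jr,Nf\ra
\le\eta\sqrt{2s\,\bD(r)}\,\|f\|\le\bD(r)+\tfrac12\eta^2s\|f\|^2 .
\]
Thus $\|r\|\le\eta\|f\|$. By \eqref{eq:I1}, the vector $a=J^*f-r$ satisfies
$\bar Aa=J^*GAf+sr$. Hence
\[
\|\bar Aa\|\le s(1+\eta)\|f\|,\qquad\|a\|\ge(1-\eta-2s/\Gamma)\|f\| .
\]
The map $f\mapsto a$ is linear and injective on $V_k$. So
$\bar s_k\le s(1+\eta)/(1-\eta-2s/\Gamma)$, as claimed.

\emph{Second inequality.} Let now $s=\bar s_k$. We may assume $\eta+s/\kappa<1$,
so that $s<\Gamma$. Let $a$ range over a $k$-dimensional space on which
$\|\bar Aa\|\le s\|a\|$, and put
\[
u=GJa,\qquad r=\kappa(s+A)^{-1}Nu=(\kappa/s)\,G_sNu .
\]
Lemma~\ref{lem:key} gives $\cV(u)\le(s/\Gamma)\|a\|^2$. Used at rate $s$, it also
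gives $\cV(G_s^*g)\le(s/\Gamma)\|g\|^2$ for all $g$. Therefore
\[
\la g,r\ra=(\kappa/s)\la G_s^*g,Nu\ra\le\eta\|g\|\,\|a\| ,
\]
and $\|r\|\le\eta\|a\|$. By \eqref{eq:I2}, $f=u+r$ satisfies $Af=J\bar Aa-sr$.
Moreover $\|u\|\ge\|J^*u\|=\|a-\bar Aa/\kappa\|$. Hence
\[
\|Af\|\le s(1+\eta)\|a\|,\qquad\|f\|\ge(1-\eta-s/\kappa)\|a\| ,
\]
and $s_k\le s(1+\eta)/(1-\eta-s/\kappa)$, as claimed.

\emph{Reversible case.} The number $1-\bar s_k/\kappa$ is the $k$-th largest
eigenvalue of $J^*GJ$, hence of $G^{1/2}JJ^*G^{1/2}=G-G^{1/2}NG^{1/2}$. By
\eqref{eq:Gamma} and $\kappa\le\Gamma$,
\[
0\le G^{1/2}NG^{1/2}\le G\,(I+A/\Gamma)\,A/\Gamma\le A/\Gamma .
\]
By monotonicity of eigenvalues,
\[
\frac\kappa{\kappa+s_k}-\frac{s_k}\Gamma\le1-\frac{\bar s_k}\kappa
\le\frac\kappa{\kappa+s_k},
\]
which rearranges into \eqref{eq:specrev}.
\qed

\subsection{Proof of Theorem~\ref{th:dyn}}\label{p:dyn}

Note that $s_m/\Gamma\le\delta^2$. If $\delta\le1/5$, then \eqref{eq:spec} gives
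$\bar s_m\le2s_m$. Each diagonal entry $\bar w_i$ of $\bar A$ is at most
$\|\bar A\|=\bar s_m$. This proves the first assertion. The two other quantities
never exceed $2$, so we assume from now on that $\delta\le1/400$.

\emph{Step 1: thermalization.} Apply the Cauchy--Schwarz inequality to each row
of $\bar A$ and of $\bar A^*$, which have the same diagonal. This gives
\begin{equation}\label{eq:sector}
\|\bar Ab\|^2,\ \|\bar A^*b\|^2\le2\max_i\bar w_i\;\bD(b)\le4s_m\bD(b).
\end{equation}
By \eqref{eq:I2} for the adjoints, $(I-G^*)Jb=J\bar A^*b/\kappa-NG^*Jb$. With
Lemma~\ref{lem:key} we obtain
\begin{equation}\label{eq:leak}
\|(I-G^*)Jb\|\le\Big(\frac{2\sqrt{s_m}}\kappa+\frac1{\sqrt\Gamma}\Big)\sqrt{\bD(b)}
\le3\delta\sqrt{\bD(b)/s_m}.
\end{equation}
Since $\bD(b)\le2s_m\|b\|^2$, it follows that $\|J^*(I-G)\|\le5\delta$.

Next let $\|f\|=1$ and $u=Gf$. Then $\|u\|\le1$, and $\|Au\|\le\kappa$ by
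\eqref{eq:firm}. Write $u=u_1+u_2$ with $u_1\in V_m$ and $u_2\perp V_m$. Then
$Au_1\perp Au_2$, so
\[
\cD(u)\le2\cD(u_1)+2\cD(u_2)\le2s_m+2\kappa^2/s_{m+1}.
\]
By \eqref{eq:Gamma} and Lemma~\ref{lem:upper},
$\cV(u)\le2s_m/\Gamma+5\eta^2\le7\delta^2$. Hence $\|NG\|\le3\delta$. As
$G-JJ^*=NG-JJ^*(I-G)$, we get $\|G-JJ^*\|\le8\delta$. Together with
$\bar w_i/\kappa\le2\delta$, this gives $d(\chi,\kappa)\le8\delta$.

\emph{Step 2: the slow subspace.} We have
\[
\|Ja\|^2\ge\la Ja,GJa\ra=\|a\|^2-\bD(a)/\kappa\ge(1-2\delta)\|a\|^2 .
\]
So $JJ^*$ is within $2\delta$ of the orthogonal projection $P_0$ onto the range
of $J$, and $\|G-P_0\|\le10\delta$. On the circle $|\zeta-1|=1/2$ the resolvents
of $P_0$ and $G$ have norms at most $2$ and $4$. The Riesz projection
\[
P=\frac1{2\pi\mathrm i}\oint_{|\zeta-1|=1/2}(\zeta-G)^{-1}d\zeta
\]
is real and commutes with $A$, and the resolvent identity gives
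$\|P-P_0\|\le40\delta$. Consequently $\|J^*(I-P)\|\le40\delta$ and
$\|P-JJ^*G\|\le53\delta\le1/2$. The latter bound implies
\begin{equation}\label{eq:slow}
\|v\|\le2\|J^*Gv\|\qquad\text{for $v$ in the range of $P$.}
\end{equation}

\emph{Step 3: dissipation on the slow subspace.} Let $u$ be in the range of $P$.
Put $a=J^*u$ and $Q=\cD(u)+\|Au\|^2/\kappa$. Then $\cV(u)\le Q/\Gamma$, so that
for all $b$, by Lemma~\ref{lem:key},
\begin{equation}\label{eq:cross}
\kappa|\la G^*Jb,Nu\ra|\le\eta\sqrt{\bD(b)\,Q}.
\end{equation}
By \eqref{eq:I1}, $\bD(a)=\la G^*Ja,Au\ra+\kappa\la G^*Ja,Nu\ra$. In the first
term we write $G^*Ja=u-Nu-(I-G^*)Ja$. We have $\|Au\|^2\le\kappa Q$ and
$\|Nu\|^2\le Q/\Gamma$, and $\|(I-G^*)Ja\|^2\le\bD(a)/\kappa$ by \eqref{eq:firm}
and \eqref{eq:Dbar}. Therefore
\[
\bD(a)\le2Q+2\sqrt{\bD(a)\,Q},\qquad\text{whence}\qquad\bD(a)\le9Q .
\]
By \eqref{eq:cross}, $\kappa\|J^*GNu\|\le\eta\sqrt{2s_mQ}\le\sqrt{s_mQ}$. Now
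apply \eqref{eq:slow} to $v=Au$, and use \eqref{eq:I1} and \eqref{eq:sector}:
\[
\|Au\|\le2\|\bar Aa\|+2\kappa\|J^*GNu\|\le14\sqrt{s_mQ}.
\]
Since $s_m/\kappa\le1/400$, we conclude that
\begin{equation}\label{eq:dissip}
\|Au\|^2\le400\,s_m\cD(u),\qquad Q\le2\cD(u).
\end{equation}

\emph{Step 4: comparison of the semigroups.} By \eqref{eq:I1},
$\bar AJ^*-J^*A=\kappa J^*GN-J^*(I-G)A$. For $u$ in the range of $P$, the bounds
\eqref{eq:leak}, \eqref{eq:cross} and \eqref{eq:dissip} give
\[
|\la b,(\bar AJ^*-J^*A)u\ra|\le62\,\delta\sqrt{\bD(b)\cD(u)} .
\]
Fix $t$, and put $u_\tau=e^{-\tau A}Pf$ and $b_\tau=e^{-(t-\tau)\bar A^*}b$.
Differentiating $\la b_\tau,J^*u_\tau\ra$ in $\tau$, we find
\[
\la b,(J^*e^{-tA}-e^{-t\bar A}J^*)Pf\ra
=\int_0^t\la b_\tau,(\bar AJ^*-J^*A)u_\tau\ra\,d\tau .
\]
Differentiating the squared norms gives
$\int_0^t\cD(u_\tau)d\tau\le\|Pf\|^2/2$ and
$\int_0^t\bD(b_\tau)d\tau\le\|b\|^2/2$. So the integral above is at most
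$31\delta\|b\|\,\|Pf\|$ in absolute value, and $\|P\|\le2$. Finally,
$J^*e^{-tA}(I-P)=J^*(I-P)e^{-tA}$ and $e^{-t\bar A}J^*(I-P)$ both have norm at
most $40\delta$.
\qed

\section{Building the metastable states}\label{sec:build}

We prove here the existence part of Theorem~\ref{th:exist}. Set
\[
\rho=2^{-28},\qquad\beta=12\sqrt\rho=\tfrac3{4096},\qquad\theta=\rho\,s_{m+1},
\]
and assume $\e_m\le\rho^2$.

\subsection{An almost idempotent reversible kernel}

Let $K=(G_\theta+G_\theta^*)/2$. This Markov kernel is reversible with respect to
$\mu$, and it is positive semidefinite by \eqref{eq:energy}. Let $(Z,Z')$ have
law $\mu(x)K(x,y)$, and set
\[
\cE(f)=\la f,(I-K)f\ra=\tfrac12\E\big[(f(Z)-f(Z'))^2\big],
\qquad\cE(S)=\cE(\1_S)=\P(Z\in S,\,Z'\notin S).
\]

\begin{lemma}\label{lem:K}
The kernel $K$ has $m$ eigenvalues in $[1-\rho,1]$, and all the others lie in
$[0,\rho]$. Moreover, for all $f$,
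\begin{equation}\label{eq:EK}
\cE(f)\le\frac{2\cD(f)}\theta+\frac{2\min(\|Af\|,\|A^*f\|)^2}{\theta^2}.
\end{equation}
\end{lemma}
\begin{proof}
If $f\in V_m$, then $\cE(f)=\la f,G_\theta Af\ra/\theta\le\rho\|f\|^2$. If
$u=G_\theta f$ is orthogonal to $V_m$, then
$s_{m+1}\|u\|\le\|Au\|\le\theta\|f\|$ by \eqref{eq:firm}, so that
$\la f,Kf\ra\le\rho\|f\|^2$. Such $f$ form a subspace of codimension $m$. The
first claim follows from the min-max principle.

For any $f$, let $u=G_\theta f$ and $v=f-u=Au/\theta$. Then $(\theta+A)v=Af$, so
$\|v\|\le\|Af\|/\theta$ and
\[
\theta\|v\|^2+\cD(v)=\la v,Af\ra\le\|Af\|^2/\theta .
\]
By \eqref{eq:energy},
\[
\theta\,\cE(f)=\cD(u)+\theta\|v\|^2\le2\cD(f)+2\cD(v)+\theta\|v\|^2
\le2\cD(f)+2\|Af\|^2/\theta .
\]
The same argument applies to $A^*$, which defines the same kernel $K$.
\end{proof}

We write $\Pi$ for the spectral projection of $K$ on $[1-\rho,1]$.

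\subsection{Repairing and multiplying almost closed sets}

Call a set $S$ \emph{$\alpha$-closed} if it is non-empty and
$\cE(S)\le\alpha\mu(S)$. We will use that $\cE(S\cup R)$ and $\cE(S\setminus R)$
are at most $\cE(S)+\cE(R)$, and that $\cE(S)\le\mu(S)$.

\begin{lemma}[Repair]\label{lem:repair}
If there are $k$ disjoint $\frac18$-closed sets, then there are $k$ disjoint
$\beta$-closed sets.
\end{lemma}
\begin{proof}
Let $S$ be one of the given sets, and let $g=K\1_S$. By Lemma~\ref{lem:K},
\[
\cE(g)=\la\1_S,K^2(I-K)\1_S\ra\le\rho\,\mu(S).
\]
By Markov's inequality, $\mu(g>1/2)\le2\mu(S)$. The pair $(Z,Z')$ is symmetric,
so $\E[(g(Z)-g(Z'))_+^2]=\cE(g)$. Therefore
\[
\int_{1/2}^{3/4}\cE(\{g>t\})\,dt
\le\E\big[(g(Z)-g(Z'))_+\,;\,g(Z)>\tfrac12\big]\le\sqrt{2\rho}\,\mu(S).
\]
For some $t\in[1/2,3/4]$, the set $R=\{g>t\}$ thus satisfies
$\cE(R)\le6\sqrt\rho\,\mu(S)$. On the other hand
\[
\mu(S\setminus R)\le4\la\1_S,1-g\ra=4\cE(S)\le\mu(S)/2 .
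\]
Hence $R$ is $\beta$-closed. The $k$ functions $g$ have sum at most $1$, and each
exceeds $1/2$ on its set $R$. So these $k$ sets are disjoint.
\end{proof}

\begin{lemma}[One more set]\label{lem:split}
If $0\le k<m$ and there are $k$ disjoint $\beta$-closed sets, then there are
$k+1$ disjoint $\frac18$-closed sets.
\end{lemma}
\begin{proof}
Let $R_1,\dots,R_k$ be the given sets. For $S\subset\cX$ put
$p_i=\mu(S\mid R_i)$ and
\[
U(S)=\mu\Big(S\setminus\bigcup_iR_i\Big)+\sum_i\mu(R_i)\,p_i(1-p_i)\ \le\ \mu(S).
\]
This is the squared distance from $\1_S$ to the span of the $\1_{R_i}$. We first
find a non-empty set $S$ such that
\begin{equation}\label{eq:newset}
U(S)\ge\mu(S)/4,\qquad\cE(S)\le\beta\mu(S).
\end{equation}

Since $k<m$, there is a unit vector $v$ in the range of $\Pi$ that is orthogonal
to every $\1_{R_i}$. It satisfies $\cE(v)\le\rho$. Let $q=v|v|$, and put
$S_t=\{q>t\}$ for $t>0$ and $S_t=\{q<t\}$ for $t<0$. For all $x$ and $y$,
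\[
\int\1_{S_t}(x)\,dt=v(x)^2,\qquad
\int|\1_{S_t}(x)-\1_{S_t}(y)|\,dt=|q(x)-q(y)|,
\]
\[
\tfrac12(v(x)-v(y))^2\le|q(x)-q(y)|\le|v(x)-v(y)|\,(|v(x)|+|v(y)|).
\]
Thus $\int\mu(S_t)dt=1$, and $\int\cE(S_t)dt\le\sqrt{2\rho}$ by the
Cauchy--Schwarz inequality. Next, $p_i(1-p_i)$ is half the mean of
$|\1_S(x)-\1_S(y)|$ for independent $x,y$ of law $\mu(\cdot\mid R_i)$. Since $v$
has mean zero on each $R_i$, we get $\int U(S_t)dt\ge1/2$. Altogether,
\[
\int\Big[U(S_t)-\frac{\mu(S_t)}4-\frac{\cE(S_t)}{4\sqrt{2\rho}}\Big]dt\ge0 .
\]
The integrand vanishes when $S_t$ is empty, so it is non-negative for some
non-empty $S=S_t$. This set satisfies \eqref{eq:newset}.

Call the index $i$ \emph{low} if $p_i<1/16$, \emph{high} if $p_i>15/16$, and
\emph{middle} otherwise. Let $S'$ be obtained from $S$ by removing all the middle
and high sets $R_i$. The high indices contribute at most $\mu(S)/16$ to $U(S)$.
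Hence
\[
\mu(S')+\frac14\sum_{i\text{ middle}}\mu(R_i)\ge\frac3{16}\mu(S),
\]
and one of the following two cases occurs.

\emph{Case 1: $\sum_{i\text{ middle}}\mu(R_i)\ge\mu(S)/4$.} The numbers
$e_i=\P(Z\in R_i\cap S,\,Z'\in R_i\setminus S)$ have sum at most
$\cE(S)\le\beta\mu(S)$. So $e_i\le4\beta\mu(R_i)$ for some middle $i$. Each of
$R_i\cap S$ and $R_i\setminus S$ has measure at least $\mu(R_i)/16$, and its
value of $\cE$ is at most $\cE(R_i)+e_i\le5\beta\mu(R_i)$. Both sets are
therefore $80\beta$-closed, and $80\beta<1/8$. We replace $R_i$ by these two
sets.

\emph{Case 2: $\mu(S')\ge\mu(S)/8$.} The middle and high sets have total measure
at most $16\mu(S)$. Hence
\[
\cE(S')\le17\beta\mu(S)\le136\beta\mu(S')\le\mu(S')/8 .
\]
For each low $i$,
\[
\cE(R_i\setminus S)\le\cE(R_i)+\mu(R_i\cap S)
\le\big(\beta+\tfrac1{16}\big)\mu(R_i)\le\mu(R_i\setminus S)/8 .
\]
We take $S'$, the sets $R_i\setminus S$ for low $i$, and the other $R_i$
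unchanged. These $k+1$ sets are disjoint.
\end{proof}

Starting from the empty family and alternating the two lemmas, we obtain $m$
disjoint $\beta$-closed sets $R_1,\dots,R_m$.

\subsection{A Poincar\'e inequality on the cores}

Let $B_i$ minimize $\cE(B)/\mu(B)$ over the non-empty subsets $B$ of $R_i$. It is
$\beta$-closed. For $x\in B_i$, minimality gives
\[
-\beta\mu(x)\le\cE(B_i\setminus\{x\})-\cE(B_i)
=\mu(x)\big[K(x,B_i\setminus\{x\})-K(x,\cX\setminus B_i)\big],
\]
and therefore
\begin{equation}\label{eq:core}
K(x,B_i)\ge(1-\beta)/2\qquad\text{for all }x\in B_i .
\end{equation}

Let $W$ be the span of the $\1_{B_i}$, and let $f=\sum_ia_i\1_{B_i}\in W$. At
most two terms contribute to an increment $f(x)-f(y)$, so
\[
(1-\rho)\|(I-\Pi)f\|^2\le\cE(f)\le2\sum_ia_i^2\cE(B_i)\le2\beta\|f\|^2 .
\]
Thus $\|\Pi f\|^2\ge(1-3\beta)\|f\|^2$ on $W$. The space $W$ and the range of
$\Pi$ both have dimension $m$, and a square matrix has the same singular values
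as its adjoint. So every unit vector in the range of $\Pi$ has squared distance
at most $3\beta$ from $W$. Equivalently, $\|\Pi g\|^2\le3\beta\|g\|^2$ for all
$g\perp W$. Hence
\begin{equation}\label{eq:perp}
\la g,Kg\ra\le(3\beta+\rho)\|g\|^2\le4\beta\|g\|^2\qquad\text{for all }g\perp W .
\end{equation}

Now fix an arbitrary function $f$, and let $a_i$ be its mean under
$\mu(\cdot\mid B_i)$. The function $g=(f-a_i)\1_{B_i}$ is orthogonal to $W$. By
\eqref{eq:core} and \eqref{eq:perp},
\[
\frac12\sum_{x,y\in B_i}\mu(x)K(x,y)[f(x)-f(y)]^2
=\sum_{x\in B_i}\mu(x)K(x,B_i)g(x)^2-\la g,Kg\ra\ge\frac13\|g\|^2 .
\]
Summing over $i$, we obtain
\begin{equation}\label{eq:QB}
Q_B:=\sum_i\sum_{x\in B_i}\mu(x)[f(x)-a_i]^2\le3\cE(f).
\end{equation}

\subsection{Proof of Theorem~\ref{th:exist}}

It remains to label the points of $\Delta=\cX\setminus\bigcup_iB_i$. If
$F\subset\Delta$ is non-empty, \eqref{eq:perp} applied to $\1_F$ shows that some
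$x\in F$ has $K(x,F)\le4\beta\le1/10$. Removing such points one after another, we
enumerate $\Delta=\{x_1,\dots,x_n\}$ so that
\[
K(x_l,F_l)\le1/10,\qquad\text{where }F_l=\{x_l,\dots,x_n\}.
\]
Set $\chi_i=\1_{B_i}$ outside $\Delta$, and define successively
\[
\chi_i(x_l)=\frac{\sum_{y\notin F_l}K(x_l,y)\chi_i(y)}{K(x_l,\cX\setminus F_l)},
\qquad l=1,\dots,n .
\]
This is a soft partition, and it does not depend on $f$.

With $f$ and $a_i$ as above, let $q(x)=\sum_i\chi_i(x)[f(x)-a_i]^2$ and
$Q_\Delta=\sum_{x\in\Delta}\mu(x)q(x)$. A variance is at most the mean square
deviation from any constant, so $\cV(f)\le Q_B+Q_\Delta$. By the definition of
$\chi$,
\[
q(x_l)\le\frac{20}9\sum_{y\notin F_l}K(x_l,y)\big([f(x_l)-f(y)]^2+q(y)\big).
\]
Multiply by $\mu(x_l)$ and sum over $l$. Each unordered pair of points occurs at
most once, so the squared increments contribute at most $\cE(f)$. By
reversibility, the coefficient of $\mu(y)q(y)$ is at most $1$ if $y\notin\Delta$.
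If $y=x_j$, it is at most $K(x_j,F_j)\le1/10$. Hence
\[
Q_\Delta\le\tfrac{20}9\big(\cE(f)+Q_B+\tfrac1{10}Q_\Delta\big).
\]
With \eqref{eq:QB}, this gives $Q_\Delta\le\frac{80}7\cE(f)$, and so
$\cV(f)\le15\,\cE(f)$. By \eqref{eq:EK},
\[
\Gamma\ge\theta/30\ge2^{-33}s_{m+1}.
\]

To obtain a hard partition, assign each $x$ to an index that maximizes
$\chi_i(x)$. The $i$-th class contains $B_i$, and its indicator is at most
$m\chi_i$. So $\cV$ is multiplied by at most $m$, and $\Gamma$ is divided by at
most $m$.
\qed

\section{From the gap to metastability and back}

\subsection{Proof of Theorem~\ref{th:main}}\label{p:main}

\emph{Upper bound.} Since $d_m\le2$, we may assume $\e_m\le2^{-56}$. Take the
soft partition of Theorem~\ref{th:exist} and $\kappa=\sqrt{s_m\Gamma}$. Then
$\delta=2\sqrt{s_m/\Gamma}\le C\sqrt{\e_m}$, and Theorem~\ref{th:dyn} applies.

\emph{Lower bound.} Fix any pair $(\chi,\kappa)$ and let $d=d(\chi,\kappa)>0$.
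Since $\e_m\le1$, we may assume $d\le1/4$. The diagonal entries of $\bar G$ are
at least $1-d$. So $I-(I-\bar G)/d$ is a Markov kernel that preserves $\bar\mu$,
and hence a contraction. This gives $\|I-\bar G\|\le2d$. Also
\[
\|\bar G-(J^*J)^2\|=\|J^*(G-JJ^*)J\|\le d .
\]
Since $0\le J^*J\le I$, we deduce $\|I-J^*J\|\le\|I-(J^*J)^2\|\le3d$, and then
\[
\|(I-G)J\|\le\|J(I-J^*J)\|+d\le4d .
\]
For $f=GJa$ we therefore have $\|Af\|\le4\kappa d\|a\|$ and
$\|f\|\ge\|\bar Ga\|\ge\|a\|/2$. These $f$ form an $m$-dimensional space, so
$s_m\le8\kappa d$.

Next choose a unit vector $u\in V_{m+1}$ with $J^*(u+Au/\kappa)=0$. Then
$u=(G-JJ^*)(u+Au/\kappa)$, which gives $1\le d(1+s_{m+1}/\kappa)$. Thus
$s_{m+1}\ge3\kappa/(4d)$, and $\e_m\le32d^2/3\le16d^2$.
\qed

\subsection{Proof of Corollary~\ref{cor:cheeger}}\label{p:cheeger}

Take the soft partition of Theorem~\ref{th:exist} and $\kappa=\Gamma/10$. If $c$
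is small enough, then $\delta\le1/5$, so $\bar w_i\le2s_m$. Fix $i$ and let
$u=G\chi_i$. By \eqref{eq:cap},
\[
\cD(u)\le2s_m\bar\mu(i),\qquad
\mu\big(\chi_i(1-u)^2+(1-\chi_i)u^2\big)\le C\e_m\bar\mu(i).
\]
Hence $L=\{1/4\le u\le7/8\}$ has measure at most $C\e_m\bar\mu(i)$. If $c$ is
small enough, we also have $\mu(u>3/4)\ge\bar\mu(i)/2$.

Consider the edges that leave $\{u>t\}$ for some $t\in[1/2,3/4]$. Those with no
endpoint in $L$ carry an increment of $u$ larger than $1/2$. The others have
total conductance at most $\mu(L)$. By the Cauchy--Schwarz inequality,
\[
\int_{1/2}^{3/4}\cD(\1_{\{u>t\}})\,dt\le2\cD(u)+\sqrt{\cD(u)\mu(L)}
\le C\frac{s_m}{\sqrt{s_{m+1}}}\,\bar\mu(i),
\]
where we used $s_{m+1}\le2$. So some level set $S_i=\{u>t\}$ with
$t\in[1/2,3/4]$ satisfies the required bound. These sets are disjoint because
$\sum_iG\chi_i=1$.
\qed

\section{Two examples}\label{sec:examples}

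\subsection{The star: hard partitions do not suffice}\label{ex:star}

Consider the walk with unit rates on a star with $m$ leaves. The measure $\mu$ is
uniform on $n=m+1$ points. The eigenvalues of $A$ are $0$, then $1$ with
multiplicity $m-1$, and then $m+1$. So $\e_m=1/(m+1)$, and the chain is
metastable with $m$ states as $m\to\infty$.

A hard partition into $m$ parts has one class with two elements, and this class
contains a leaf $y$. For $f=\1_{\{y\}}$,
\[
\cV(f)=\frac1{2n},\qquad\cD(f)=\frac1n,\qquad\|Af\|^2=\frac2n .
\]
So \eqref{eq:Gamma} forces $\Gamma\le4=4s_{m+1}/(m+1)$. The factor $m$ in
Theorem~\ref{th:exist} therefore has the right order, and no hard partition
satisfies $s_m\ll\Gamma$.

\subsection{Rotating wells: a Poincar\'e inequality does not suffice}

Let $\cX=\{1,2\}\times\mathbb Z/\ell\mathbb Z$. The second coordinate increases
by $1$ at rate $1$. The first coordinate flips at rate $\alpha$, where
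$\ell^{-2}\ll\alpha\ll\ell^{-1}$. The operator $A$ is normal, with eigenvalues
$1-e^{2\pi\mathrm ik/\ell}$ and $1-e^{2\pi\mathrm ik/\ell}+2\alpha$. For
$k\neq0$ their moduli are at least $4/\ell$. Hence $s_2=2\alpha$ and
$\e_2\le\alpha\ell/2\ll1$. The partition into the two cycles has
$\Gamma\ge4/\ell$, and all our results apply.

Now take any soft partition with two parts. Some non-zero combination $f$ of $1$,
$\cos(2\pi z/\ell)$ and $\sin(2\pi z/\ell)$, where $z$ is the second coordinate,
satisfies $J^*f=0$. For this function $\cV(f)=\|f\|^2$, while
$\cD(f)\le20\ell^{-2}\|f\|^2$. Without the last term of \eqref{eq:Gamma}, every
partition would thus have $\Gamma\ll s_2$. Moreover, the non-zero eigenvalues of
smallest real part come from the rotation inside the wells. It is the singular
values that isolate the two states.

\end{document}
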